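\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=black, breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Continuous Edge Chromatic Numbers: A Short Proof]{Continuous Edge Chromatic Numbers of $\Z^n$-Actions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, Wang and Wang that the Schreier graph $F(S,2^{\Z^n})$ has continuous edge chromatic number $|S|+1$ for every finite symmetric generating set $S$ of $\Z^n$ not containing the identity. The coloring is read off from a single maximal independent set, and the lower bound comes from a single explicit point of the shift.
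\end{abstract}

\maketitle

\section{Introduction}

Descriptive combinatorics, which goes back to Kechris, Solecki and Todorcevic \cite{KST99}, asks how many colors a graph on a Polish space needs when the coloring has to be Borel or continuous. Basic examples are the Schreier graphs $F(S,2^{\Z^n})$ on the free part of the Bernoulli shift of $\Z^n$. Their edge chromatic number is $|S|$, and for $n\geq 2$ Weilacher \cite{We} attained this value with a Borel coloring. Continuous colorings need one more color. Gao, Jackson, Krohne and Seward \cite{GJKS} proved this for the standard generators of $\Z^2$, and Gao, R.~Wang and T.~Wang \cite{GWW} proved it in general.

Several proofs of the upper bound are known. The original one uses the rectangular marker regions of Gao and Jackson \cite{GJ15}. It colors each rectangle so that the extra color is confined to a small core, splits $S$ into independent subsets, and moves the cores for different subsets away from each other. A second proof uses the strong marker sets of Gao and T.~Wang \cite{GW25}, which are built from marker regions by several rounds of packaging and spacing. These sets were obtained for all $S$ by Yu \cite{Yu}, through a change of coordinates that reduces the problem to \cite{GW25}, and by Gao and T.~Wang \cite{GW26}, through polyhedral packages. A third proof, pointed out by Marks (see \cite{GW26}), combines Bernshteyn's distributed algorithm for Vizing's theorem \cite{B22} with his method of turning distributed algorithms into continuous colorings \cite{B23}. The lower bound in \cite{GWW} is deduced from a theorem of \cite{GJKS} on subshifts of finite type.

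In this paper we prove both bounds directly, without appealing to any of these results.

\begin{theorem}[Gao--Wang--Wang \cite{GWW}]\label{thm:main}
Let $n\geq 1$, let $S$ be a finite symmetric generating set of $\Z^n$ with $\bar 0\notin S$, and let $G=F(S,2^{\Z^n})$. Then $\chi'_c(G)=\chi'(G)+1=|S|+1$.
\end{theorem}

For the upper bound, we spend one color on a matching that cuts every line of $G$ into finite paths, and two colors on the paths in each direction. This scheme is not new. Brandt et al.\ \cite{BHK} used it for distributed edge colorings of grids with the standard generators, and it also appears in \cite{GW25} and, for Borel colorings, in \cite[Lemma 3.3]{Mu}, which follows Bowen and Weilacher. The difficulty is to find the matching. In \cite{BHK} this is done by choosing widely spaced points in each row and moving them along their rows in phases; our rule (c) below plays the role of that wide spacing. Our contribution is to show that the matching needs no special construction. We declare three kinds of pairs of edges to be in conflict, and a short count shows that \emph{every} maximal conflict-free set is a matching of the required kind (Lemma~\ref{lem:cut}). The count treats all generators at once and does not depend on the linear relations among them. It also reproves the strong marker theorem (Remark~\ref{rem:strong}).

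For the lower bound we keep the idea of \cite{GJKS, GWW}: compactness of an orbit closure transfers a continuous perfect matching to a torus with an odd number of vertices. We carry this out with one explicit point, a ternary analogue of the classical period-doubling Toeplitz sequence.

Section~\ref{sec:2} sets up the notation. Section~\ref{sec:3} contains the lower bound. In Section~\ref{sec:4} we first prove the counting lemma and then use it to define the coloring.

\section{Preliminaries}\label{sec:2}

We write $\bar 0$ for the identity of $\Z^n$ and $\|\cdot\|$ for the supremum norm. The group $\Z^n$ acts on the compact space $2^{\Z^n}$ by $(g\cdot x)(h)=x(g+h)$. The \emph{free part} of this action is
$$ X=F(2^{\Z^n})=\{x\in 2^{\Z^n}\colon g\cdot x\neq x \text{ for all } g\neq\bar 0\}. $$
Its topology has a countable basis of clopen sets.

Throughout, $S=\{\pm s_1,\dots,\pm s_m\}$ is a generating set of $\Z^n$ with $\bar 0\notin S$ and $|S|=2m$. The \emph{Schreier graph} $G=F(S,2^{\Z^n})$ has vertex set $X$, and its edges are the pairs $\{x,s\cdot x\}$ with $x\in X$ and $s\in S$. Every vertex has degree $|S|$. We call $\{x,s\cdot x\}$ an \emph{$s$-edge}, so the $s$-edges are the same as the $(-s)$-edges. They form disjoint two-way infinite paths, the \emph{$s$-lines}. Two distinct edges are \emph{adjacent} if they share a vertex.

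Each edge equals $\{x,s_i\cdot x\}$ for exactly one pair $(x,i)$. We thus identify the edge set $E$, as a topological space, with $X\times\{1,\dots,m\}$. The formula $g\cdot(x,i)=(g\cdot x,i)$ defines a free continuous action of $\Z^n$ on $E$. As $\Z^n$ is abelian, this action simply translates both endpoints of an edge by $g$. It therefore preserves adjacency and sends $s$-edges to $s$-edges.

An edge coloring is \emph{proper} if adjacent edges get different colors. The least number of colors in a proper edge coloring is $\chi'(G)$, and the least number in a continuous one, the set of colors being discrete, is $\chi'_c(G)$. A \emph{continuous perfect matching} of $G$ is given by a continuous map $\eta\colon X\to S$ such that $\eta(\eta(x)\cdot x)=-\eta(x)$ for all $x$; it matches $x$ with $\eta(x)\cdot x$.

\section{The Lower Bound}\label{sec:3}

For $a\in\Z^n\setminus\{\bar 0\}$ let $v(a)$ be the largest $j$ with $a\in 3^j\Z^n$, and let $v(\bar 0)=\infty$. Clearly
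\begin{equation}\label{eq:v}
v(a)<v(b)\quad\Longrightarrow\quad v(a+b)=v(a).
\end{equation}
Define $z\in 2^{\Z^n}$ by $z(\bar 0)=0$ and $z(a)=v(a)\bmod 2$ for $a\neq\bar 0$. Let $Z$ be the closure of the orbit of $z$ in $2^{\Z^n}$. The next lemma says that $z$ is hyper-aperiodic in the sense of \cite{GJKS}.

\begin{lemma}\label{lem:z}
The compact set $Z$ is contained in $X$.
\end{lemma}

\begin{proof}
Fix $g\neq\bar 0$, and put $j=v(g)$ and $W=\{0,\dots,3^{j+2}-1\}^n$. For every $h\in\Z^n$ there is $w\in W$ with $h+w\equiv(3^{j+1},0,\dots,0)\pmod{3^{j+2}}$. Then $v(h+w)=j+1$, and $v(h+w+g)=j$ by \eqref{eq:v}. So the closed set
$$ \{x\in 2^{\Z^n}\colon x(w)\neq x(w+g)\text{ for some } w\in W\} $$
contains every $h\cdot z$, and hence contains $Z$. No point of this set is fixed by $g$.
\end{proof}

\begin{theorem}[\cite{GJKS, GWW}]\label{thm:pm}
The graph $G$ has no continuous perfect matching.
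\end{theorem}

\begin{proof}
Suppose $\eta\colon X\to S$ gives one. For $a\in\Z^n$ put $u(a)=\eta(a\cdot z)$, so that $u(a+u(a))=-u(a)$. By Lemma~\ref{lem:z}, $\eta$ is uniformly continuous on $Z$. Hence there is an integer $r\geq\max_{s\in S}\|s\|$ such that
\begin{equation}\label{eq:local}
u(a)=u(b)\quad\text{whenever}\quad z(a+w)=z(b+w)\text{ for all }\|w\|\leq r.
\end{equation}
Choose $k$ so large that $3^k=2p+1$ with $p\geq 2r$. The cube $Q=\{-p,\dots,p\}^n$ contains exactly one element of each residue class modulo $3^k$. For $a\in Q$, let $\tau(a)$ be the element of $Q$ congruent to $a+u(a)$.

We claim that $u(\tau(a))=-u(a)$. Writing $b=a+u(a)$, we must show that $u(\tau(a))=u(b)$. If $b\in Q$, then $\tau(a)=b$. Otherwise some coordinate of $b$ satisfies $p<|b_i|\leq p+r$. For every $w$ with $\|w\|\leq r$ we then have $0<|b_i+w_i|\leq p+2r<3^k$, and so
$$ v(b+w)<k\leq v(\tau(a)-b). $$
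Thus $z(\tau(a)+w)=z(b+w)$ by \eqref{eq:v}, and the claim follows from \eqref{eq:local}.

By the claim, $\tau(\tau(a))\equiv\tau(a)-u(a)\equiv a\pmod{3^k}$, so $\tau(\tau(a))=a$. Also $\tau(a)\neq a$, because $0<\|u(a)\|<3^k$. So $\tau$ splits $Q$ into pairs, which is impossible since $|Q|=3^{kn}$ is odd.
\end{proof}

\begin{corollary}\label{cor:lb}
$\chi'_c(G)>\chi'(G)=|S|$.
\end{corollary}

\begin{proof}
The degree gives $\chi'(G)\geq|S|$, and coloring each $s_i$-line alternately with $s_i$ and $-s_i$ gives equality. In a continuous proper edge coloring with $|S|$ colors, each color would appear exactly once at each vertex. Any one color class would then be a continuous perfect matching, contrary to Theorem~\ref{thm:pm}.
\end{proof}

\section{Continuous Proper Edge Colorings of $F(S,2^{\Z^n})$}\label{sec:4}

\subsection{A matching that cuts every line}

Let $d=3|S|$. Two distinct edges $e$ and $f$ \emph{conflict} if at least one of the following holds:
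\begin{enumerate}
\item[(a)] $e$ and $f$ are adjacent;
\item[(b)] $f=ks\cdot e$ for some $s\in S$ and some $0<k<d$;
\item[(c)] $f=ks\cdot e$ for some $s\in S$ such that $e$ is an $s$-edge, and some $0<k<d^2$.
\end{enumerate}
Each of the three relations is symmetric and invariant under the action of $\Z^n$. A set $M\subseteq E$ is \emph{independent} if no two of its elements conflict. It is \emph{maximal independent} if, in addition, every edge outside $M$ conflicts with an element of $M$.

Rule (a) makes an independent set a matching. Rules (b) and (c) keep it so sparse that its edges on other lines cannot block a long stretch of any given line.

\begin{lemma}\label{lem:cut}
Let $M$ be a maximal independent set, let $s\in S$, and let $e$ be an $s$-edge. Then $ks\cdot e\in M$ for some integer $k$ with $|k|<2d^2$.
\end{lemma}

\begin{proof}
Suppose not, and let $0\leq k<d^2$. Then $M$ contains neither $ks\cdot e$ nor any edge conflicting with it by (c). By maximality, $ks\cdot e$ conflicts by (a) or (b) with an element of $M$. Translating back by $ks$, we find an edge $f$ such that
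$$ f\text{ conflicts with } e \text{ by (a) or (b)},\qquad\text{and}\qquad ks\cdot f\in M. $$
We count how many of the $d^2$ values of $k$ a given $f$ can account for.

Fewer than $2|S|$ edges $f$ conflict with $e$ by (a). For each of them, the integers $k$ with $ks\cdot f\in M$ are at least $d$ apart, by (b). So $f$ accounts for at most $d$ values.

Fewer than $|S|d$ edges $f$ conflict with $e$ by (b). Each of them is a translate of $e$, hence an $s$-edge, and so the integers $k$ with $ks\cdot f\in M$ are at least $d^2$ apart, by (c). So $f$ accounts for at most one value.

Altogether $d^2<2|S|\cdot d+|S|d\cdot 1=d^2$, a contradiction.
\end{proof}

\subsection{Continuous proper edge colorings}

A clopen maximal independent set is supplied by the usual greedy argument, as in \cite{KST99} and \cite[Lemma 2.1]{GJ15}. We include the proof.

\begin{lemma}\label{lem:clopen}
There is a clopen maximal independent set $M\subseteq E$.
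\end{lemma}

\begin{proof}
For $U\subseteq E$ let $N(U)$ be the set of edges that conflict with some element of $U$. By (a)--(c) there are finite sets $D_{ij}\subseteq\Z^n$, with $\bar 0\notin D_{ii}$, such that $(x,i)$ conflicts with $(y,j)$ exactly when $y\in D_{ij}\cdot x$. Hence $N(U)$ is open when $U$ is open, and clopen when $U$ is clopen. By freeness, each $x\in X$ has a basic clopen neighborhood $V$ disjoint from $D_{ii}\cdot V$, and then $V\times\{i\}$ is independent. So $E$ is covered by countably many clopen independent sets $U_0,U_1,\dots$. Put
$$ M_l=U_l\setminus N\Bigl(\bigcup_{l'<l}M_{l'}\Bigr),\qquad M=\bigcup_{l\geq 0}M_l. $$
Each $M_l$ is clopen, and $M$ is open and independent. Every edge of $U_l$ lies in $M_l$ or in $N(M)$. Thus $M$ is maximal independent, and its complement $N(M)$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:lb}, it remains to find a continuous proper edge coloring $c\colon E\to S\cup\{\bar 0\}$. Take $M$ from Lemma~\ref{lem:clopen}. For an $s_i$-edge $e$, let $h(e)$ be the least $k\geq 0$ with $ks_i\cdot e\in M$. Lemma~\ref{lem:cut}, applied to the edge $2d^2s_i\cdot e$, shows that $h(e)$ exists and is less than $4d^2$. Since $M$ is clopen, $h$ is continuous, and therefore so is
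$$ c(e)=\begin{cases}\bar 0, & \text{if } e\in M,\\ (-1)^{h(e)}s_i, & \text{if } e\notin M \text{ and $e$ is an $s_i$-edge.}\end{cases} $$
Suppose two adjacent edges have the same color. By (a), this color is not $\bar 0$. So both edges lie outside $M$ and are $s_i$-edges for the same $i$. Being adjacent, they have the form $e$ and $s_i\cdot e$. But then $h(e)=h(s_i\cdot e)+1$, so their colors differ. Hence $c$ is proper.
\end{proof}

\begin{remark}\label{rem:strong}
The same argument gives the strong marker theorem of \cite{GW25, GW26, Yu}. Given an integer $r\geq 1$, let $d=m(2r-1)^n+|S|$, and replace (a) by the rule that distinct edges $(x,i)$ and $(g\cdot x,j)$ conflict whenever $\|g\|<r$. An edge has fewer than $m(2r-1)^n$ conflicts of this kind, so the last line of the proof of Lemma~\ref{lem:cut} becomes $d^2<m(2r-1)^nd+|S|d=d^2$. The rest of that proof, and the proof of Lemma~\ref{lem:clopen}, are unchanged. The set $\{x\in X\colon (x,i)\in M\text{ for some } i\}$ is then clopen, any two of its points in one orbit are at distance at least $r$ in the supremum norm, and for each $s\in S$ it contains one of any $4d^2$ consecutive vertices of any $s$-line.
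\end{remark}

\begin{thebibliography}{99}

\bibitem{B22} A. Bernshteyn, \emph{A fast distributed algorithm for $(\Delta+1)$-edge-coloring}, J. Combin. Theory Ser. B 152 (2022), 319--352.

\bibitem{B23} A. Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. 233 (2023), 495--542.

\bibitem{BHK} S. Brandt, J. Hirvonen, J. H. Korhonen, T. Lempi\"ainen, P. R. J. \"Osterg{\aa}rd, C. Purcell, J. Rybicki, J. Suomela and P. Uzna\'nski, \emph{LCL problems on grids}, Proc. 36th ACM Symposium on Principles of Distributed Computing (PODC 2017); arXiv:1702.05456.

\bibitem{GJ15} S. Gao and S. Jackson, \emph{Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. 201 (2015), 309--383.

\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward, \emph{Continuous combinatorics of abelian group actions}, arXiv:1803.03872.

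\bibitem{GWW} S. Gao, R. Wang and T. Wang, \emph{Continuous edge chromatic numbers of abelian group actions}, arXiv:2406.02825.

\bibitem{GW25} S. Gao and T. Wang, \emph{Strong marker sets and applications}, arXiv:2502.00598.

\bibitem{GW26} S. Gao and T. Wang, \emph{Strong marker sets for arbitrary generating sets}, arXiv:2606.15627.

\bibitem{KST99} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{Mu} S. Murray, \emph{Borel edge coloring of two-ended Schreier graphs}, arXiv:2612.10338.

\bibitem{We} F. Weilacher, \emph{Borel edge colorings for finite-dimensional groups}, Israel J. Math. 263 (2024), 737--780.

\bibitem{Yu} J. Yu, \emph{Strong marker sets for arbitrary generating sets of $\Z^n$}, arXiv:2606.06707.

\end{thebibliography}

\end{document}
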